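\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setkomafont{section}{\normalfont\scshape\large}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{introtheorem}{Theorem \ref{thmmain}}
\newtheorem*{introlemma}{Lemma \ref{lemcut}}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Lexf}{\mathsf{Lex}^{\mathsf f}}
\newcommand{\Rexf}{\mathsf{Rex}^{\mathsf f}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
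\newcommand{\opp}{\mathrm{opp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
\textbf{\large An Elementary Proof of the Classification of\\[0.5ex] Categorified Open Topological Field Theories}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
M\"uller and Woike showed that two-dimensional open topological field theories with values in finite linear categories are equivalent, as a 2-groupoid, to pivotal Grothendieck-Verdier categories. This note gives a direct proof. We cut surfaces into disks along actual arcs instead of isotopy classes of arcs. One surgery shows that the resulting poset is contractible for every surface, the annulus included. The modular envelope, the ribbon graph model of moduli space and dihedral homology are not needed, and the case of disks is proved as well.
\end{abstract}

\tableofcontents

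\section{Introduction and summary}
An open two-dimensional topological field theory with values in vector spaces is determined by its values on disks, and these form a symmetric Frobenius algebra \cite{costellotcft,laudapfeiffer}. One categorical level higher, vector spaces are replaced by finite linear categories over an algebraically closed field $k$. With the Deligne product $\boxtimes$ and left or right exact functors, these form the symmetric monoidal bicategories $\Lexf$ and $\Rexf$. The role of Frobenius algebras is then played by the pivotal Grothendieck-Verdier categories of Boyarchenko and Drinfeld \cite{bd}:

\begin{introtheorem}[{M\"uller-Woike \cite[Theorem~2.2]{mw}}]
Let $\cat S$ be $\Lexf$ or $\Rexf$. Two-dimensional open topological field theories with values in $\cat S$ and pivotal Grothendieck-Verdier categories in $\cat S$ form equivalent 2-groupoids. In particular, each such category $\cat C$ extends to an open topological field theory $\cat C_!$, and any two extensions are equivalent.
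\end{introtheorem}

The proof in \cite{mw} combines four earlier theorems:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the comparison of the derived modular envelope of the associative operad with moduli spaces of surfaces \cite[Theorem~B]{giansiracusa}, which follows \cite{costello};
\item a computation in dihedral homology \cite[Theorem~3.6]{mwansular} for the annulus, on which this comparison is not a homotopy equivalence;
\item the extension of cyclic algebras to the modular envelope \cite[Theorem~4.2]{mwansular};
\item the description of cyclic associative algebras \cite[Theorem~4.12]{cyclic}, obtained from a general lifting theorem for cyclic algebras.
\end{enumerate}
An $\infty$-categorical version due to Barkan and Steinebrunner, based on modular $\infty$-operads, is announced in \cite{bsz}.

The proof below uses none of these results. Its topological content is the following statement, whose proof takes half a page.

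\begin{introlemma}
Let $\Sigma$ be a surface without closed components. The finite sets of disjoint arcs that cut $\Sigma$ into disks form a contractible poset under inclusion.
\end{introlemma}

Isotopic arcs are not identified here, and trivial and parallel arcs are allowed. Hence there is no minimal position to arrange, no operation whose independence of representatives must be checked, and no exceptional surface. The lemma extends a theory from disks to all surfaces, together with an action of diffeomorphisms (Proposition~\ref{propext}). This action is isotopy invariant because a small isotopy is a product of two isotopies, each of which fixes a set of arcs as in the lemma. This replaces (i), (ii) and (iii). In place of (iv), we place a base point on the boundary of a disk. Gluing then becomes the substitution of a variable, and the pivotal structure becomes the change of base point (Proposition~\ref{propdisk}).

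From topology we use handle decompositions, transversality, isotopy extension, and two facts about disks: an arc cuts a disk into two disks, and a disk has trivial mapping class group. From algebra we use Mac Lane's coherence theorem and the Eilenberg-Watts equivalence \eqref{eqew}.

Several ideas come from earlier work. The surgery is Hatcher's \cite{hatcher}, who also applied it to filling systems of spheres in \cite{hatcherfree}. The closest precursor is \cite[Section~5]{giansiracusa}, where (i) is deduced from Hatcher's argument for isotopy classes of arc systems. Dickmann, Himes, Nolte and Shapiro \cite{dhns} perform the surgery on actual arcs to contract a different complex, the fine arc complex. Building a field theory from a simply connected complex of decompositions is a classical strategy, see \cite{bk}. The treatment of disks develops \cite[Remark~5.5]{bd} using unbiased monoidal categories \cite[Chapter~3]{leinster}, and the Frobenius point of view on Grothendieck-Verdier duality appears in \cite{street}. What this note contributes is the resulting direct route to the theorem.

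\section{Open field theories and Grothendieck-Verdier categories}
In this section, we write out the two 2-groupoids. Both involve only invertible natural transformations. Passing to opposite categories, with $\vect^\opp\simeq\vect$ given by linear duality, therefore exchanges the $\Lexf$ and $\Rexf$ versions of each. \emph{We work in $\Lexf$ from now on.}

A left exact functor on $\cat C^{\boxtimes n}$ is written as a functor of $n$ variables, left exact in each. A dot denotes the tensor product with a vector space. Coherence isomorphisms of $\Lexf$ and of monoidal categories are suppressed.

\subsection*{Pairings}
A \emph{symmetric pairing} on $\cat C\in\Lexf$ is a functor $\kappa:\cat C\boxtimes\cat C\to\vect$ with a natural isomorphism $\sigma_{X,Y}:\kappa(X,Y)\to\kappa(Y,X)$ such that $\sigma_{Y,X}\sigma_{X,Y}=\id$. It is \emph{non-degenerate} if there is an object $\Delta\in\cat C\boxtimes\cat C$, written $\Delta'\boxtimes\Delta''$ in Sweedler notation, with a natural isomorphism $\kappa(X,\Delta')\cdot\Delta''\cong X$. The other zigzag identity then follows from symmetry, so $\cat C$ is its own dual. In particular,
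\begin{equation}\label{eqbend}
\Lexf(\cat A,\cat C)\longrightarrow\Lexf(\cat A\boxtimes\cat C,\vect),\qquad G\longmapsto\kappa(G(-),-)
\end{equation}
is an equivalence for every $\cat A$. Applying a functor $F$ to the zigzag isomorphism gives the \emph{substitution}
\[
s:\kappa(U,\Delta')\cdot F(\Delta'')\xrightarrow{\ \cong\ }F(U).
\]
It is natural in $U$ and $F$, both of which may depend on further variables. By this naturality, two substitutions can be carried out in either order.

Dual to $\sigma$ is an involutive isomorphism $\Delta'\boxtimes\Delta''\cong\Delta''\boxtimes\Delta'$. It allows us to insert $\Delta$ into an \emph{unordered} pair of variables. We write $\tr_E$ for the insertion of one copy of $\Delta$ into each member of a set $E$ of disjoint pairs. Duality of the two symmetries means precisely the following:
\begin{enumerate}[label=(S)]
\item\label{S} In $\tr\big(\kappa(U,-)\cdot\kappa(V,-)\big)$ one can substitute $U$ into the second factor or $V$ into the first. The resulting isomorphisms to $\kappa(V,U)$ and to $\kappa(U,V)$ differ by $\sigma$.
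\end{enumerate}

\subsection*{Field theories}
Our \emph{surfaces} are smooth, compact and oriented, and have no closed components. A surface $\Sigma$ comes with a finite, possibly empty set $L(\Sigma)$ of disjoint \emph{marked intervals} in its boundary, parametrized in the direction of the boundary orientation. The rest of the boundary is \emph{free}. Diffeomorphisms and isotopies respect the orientation and the parametrizations, but diffeomorphisms may permute the marked intervals. As usual, we ignore corners and collars. A mapping class between two disks is the same as a bijection of their marked intervals that preserves the cyclic order. A \emph{strip} is a disk with two marked intervals.

An \emph{arc} is a neat embedding $[0,1]\to\Sigma$ with endpoints in the free boundary, taken up to the reversal $t\mapsto 1-t$ only. An \emph{arc system} $A$ is a finite, possibly empty set of disjoint arcs. The surface $\Sigma|A$ obtained by cutting along $A$ has a pair of new marked intervals for each arc.

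\begin{definition}\label{deftft}
An \emph{open topological field theory} $Z$ consists of a category $\cat C\in\Lexf$, a non-degenerate symmetric pairing $\kappa$ on it, and the following data.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A left exact functor $Z(\Sigma):\cat C^{\boxtimes L(\Sigma)}\to\vect$ for each connected surface, and an isomorphism $Z(h):Z(\Sigma)\to Z(\Sigma')$ for each mapping class $h:\Sigma\to\Sigma'$, functorially in $h$. Here $h$ is used to match the variables. On a disconnected surface, $Z$ denotes the tensor product over the components.
\item\label{T2} A \emph{gluing isomorphism} $g_A:\tr_AZ(\Sigma|A)\to Z(\Sigma)$ for each arc system. These are natural for diffeomorphisms of pairs $(\Sigma,A)$ and multiplicative under disjoint union, and they satisfy $g_\emptyset=\id$ and $g_{A\sqcup B}=g_A\circ\tr_A(g_B)$.
\item\label{T3} An identification $Z(S)\cong\kappa$ for each strip $S$ and each ordering of its two intervals. These are natural in mapping classes, and the two orderings differ by $\sigma$. If an arc $a$ is parallel to a marked interval, so that $\Sigma|a$ consists of a strip and a copy of $\Sigma$, then $g_a$ must be the substitution $s$.
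\end{enumerate}
A \emph{1-morphism} $Z\to\wt Z$ is an equivalence $f:\cat C\to\wt{\cat C}$ with isomorphisms $\theta_\Sigma:Z(\Sigma)\to\wt Z(\Sigma)\circ f^{\boxtimes L(\Sigma)}$, for connected $\Sigma$, that commute with mapping classes and gluing. To apply $\theta$ inside $\tr_A$, one uses the isomorphism $(f\boxtimes f)\Delta\cong\wt\Delta$ dual to $\theta_S:\kappa\to\wt\kappa\circ(f\boxtimes f)$, that is, the one for which $\theta_S$ is compatible with substitution. A \emph{2-morphism} $(f,\theta)\to(f',\theta')$ is a natural isomorphism $f\to f'$ that carries $\theta$ to $\theta'$.

A \emph{disk theory} is defined in the same way, with disjoint unions of disks as the only surfaces.
\end{definition}

\begin{remark}
This is the definition of \cite{mw}, written out. There, a theory is a modular algebra over the open surface operad $\mathsf O$ in the sense of \cite[Section~2]{cyclic}. This means a symmetric monoidal transformation $\mathsf O\to\mathsf{End}_\kappa$ of functors on Costello's category of graphs that preserves operadic identities, where $\mathsf{End}_\kappa$ sends a graph with internal edges $E$ to $\tr_E$. The components of the transformation, with its coherence isomorphisms for graphs without internal edges, are \ref{T1}. Its remaining coherence isomorphisms are \ref{T2}, since a surface glued along a graph is a surface with an arc system. The preservation of identities is \ref{T3}. In the same way, disk theories are cyclic associative algebras, with total arity zero included.
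\end{remark}

\subsection*{Grothendieck-Verdier categories}
For finite categories, there is the Eilenberg-Watts equivalence \cite[Theorem~3.2]{fss}
\begin{equation}\label{eqew}
\cat A^\opp\boxtimes\cat B\xrightarrow{\ \simeq\ }\Lexf(\cat A,\cat B),\qquad X\boxtimes Y\longmapsto\cat A(X,-)\cdot Y .
\end{equation}
In particular, left exact functors to $\vect$ are representable. If $\cat C$ is a monoidal category in $\Lexf$ with unit $I$ and $\eps:\cat C\to\vect$ is left exact, we can therefore write $\eps=\cat C(K,-)$ and $\eps(X\otimes-)\cong\cat C(DX,-)$.

\begin{definition}[\cite{bd}]
The pair $(\cat C,\eps)$ is a \emph{Grothendieck-Verdier category} if $D:\cat C^\opp\to\cat C$ is an equivalence. A \emph{pivotal structure} is a natural isomorphism $\psi_{X,Y}:\eps(X\otimes Y)\to\eps(Y\otimes X)$ with
\begin{equation}\label{eqpiv}
\psi_{Y,X}\circ\psi_{X,Y}=\id,\qquad \psi_{Y,W\otimes X}\circ\psi_{X,Y\otimes W}=\psi_{X\otimes Y,W}.
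\end{equation}
A \emph{1-morphism} of pivotal Grothendieck-Verdier categories is a linear monoidal equivalence $f$ with an isomorphism $\lambda:\eps\to\wt\eps f$ (equivalently $\wt K\cong fK$) that intertwines $\psi$ and $\wt\psi$. A \emph{2-morphism} is a monoidal natural isomorphism compatible with $\lambda$.
\end{definition}

This is \cite[Definition~5.1]{bd} in the dual convention of \cite{mw}, with the cocycle identity rearranged. By \cite[Proposition~5.7]{bd}, such a $\psi$ is the same as a monoidal isomorphism $\id\cong D^2$ whose component at $K$ is the canonical one, which is the wording chosen in \cite{mw}. Putting $X=Y=I$ in \eqref{eqpiv} gives $\psi_{I,W}=\id$, and hence $\psi_{W,I}=\id$.

\begin{lemma}\label{lemgv}
Let $\cat C$ be monoidal in $\Lexf$, let $\eps$ be left exact, and let $\psi$ satisfy \eqref{eqpiv}. Then $D$ is an equivalence if and only if the symmetric pairing $\kappa(X,Y)=\eps(X\otimes Y)$ is non-degenerate.
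\end{lemma}
\begin{proof}
If $\kappa$ is non-degenerate, then $X\mapsto\kappa(X,-)\cong\cat C(DX,-)$ is an equivalence by \eqref{eqbend}, so $D$ is one. If $D$ is an equivalence, then by \eqref{eqew} so is the functor $\cat C\boxtimes\cat C\to\Lexf(\cat C,\cat C)$ that sends $X\boxtimes Y$ to $\cat C(DX,-)\cdot Y\cong\kappa(-,X)\cdot Y$. A preimage of $\id_{\cat C}$ is the required $\Delta$.
\end{proof}

\section{Cutting a surface into disks}
An arc system $A$ is \emph{filling} if every component of $\Sigma|A$ is a disk. Filling systems exist: take the cocores of the 1-handles in a decomposition into 0- and 1-handles, with endpoints moved off the marked intervals. We need two observations.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F1} An arc system that contains a filling system is filling, because an arc cuts a disk into two disks.
\item\label{F2} If $A$ is filling and the two sides of $a\in A$ lie in different components of $\Sigma|A$, then $A\setminus\{a\}$ is filling, because two disks glued along one interval form a disk.
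\end{enumerate}

\begin{lemma}\label{lemcut}
For every surface $\Sigma$, the poset $\Fill(\Sigma)$ of filling arc systems, ordered by inclusion, is contractible.
\end{lemma}

\begin{proof}
A sphere in the realization lies in the realization of a finite subposet. So it suffices to show that every monotone map $j\mapsto A_j$ from a finite poset to $\Fill(\Sigma)$ is null-homotopic. Recall that pointwise comparable monotone maps are homotopic.

Let $M=\bigcup_jA_j$. This is a finite set of arcs, which may meet each other in any way. Choose a filling system $B$ that is transverse to every arc of $M$ and avoids their endpoints. We keep $B$ fixed and use induction on
\[ N=\sum_{a\in M}\ \sum_{b\in B}|a\cap b| . \]
If $N=0$, then $A_j\subset A_j\cup B\supset B$ is a null-homotopy.

If $N>0$, choose $b\in B$ that meets an arc of $M$. Let $\beta$ be the segment of $b$ from one endpoint to the first point $p$ that lies on an arc of $M$, and choose $a\in M$ through $p$. An arc of $M$ that is disjoint from $a$ misses $p$, and hence all of $\beta$. So $a\cup\beta$ has a neighborhood disjoint from all such arcs. In this neighborhood, draw two arcs $a'$ and $a''$ as in Figure~\ref{figsurgery}. Each follows one half of $a$, on the side from which $\beta$ arrives, and then follows $\beta$ to the boundary. The disjoint arcs $a,a',a''$ cut out a disk $H$ that lies on only one side of $a$. Together, $a'$ and $a''$ cross $B$ once less than $a$ does, and they cross it transversally.

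\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (-3,1.5)--(3,1.5)--(3,1.05)--(0.5,1.05)--(0.5,0)--(-0.5,0)--(-0.5,1.05)--(-3,1.05)--cycle;
\draw[line width=1.6pt] (-3,0.7)--(-3,1.9) (3,0.7)--(3,1.9) (-1.1,0)--(1.1,0);
\draw (-3,1.5)--(3,1.5);
\draw[rounded corners=2pt] (-3,1.05)--(-0.5,1.05)--(-0.5,0);
\draw[rounded corners=2pt] (3,1.05)--(0.5,1.05)--(0.5,0);
\draw[dashed] (0,0)--(0,2.3);
\fill (0,1.5) circle (1.5pt);
\node at (-1.8,1.72) {$a$};
\node at (-1.8,0.8) {$a'$};
\node at (1.8,0.8) {$a''$};
\node at (0.2,1.72) {$p$};
\node at (-0.2,2.2) {$b$};
\node at (0.22,0.5) {$\beta$};
\node at (1.3,1.27) {\small $H$};
\end{tikzpicture}
\caption{Surgery of $a$ along $\beta$. Thick lines belong to the free boundary.}
\label{figsurgery}
\end{figure}

Put $A'_j=A_j\cup\{a',a''\}$ if $a\in A_j$, and $A'_j=A_j$ otherwise. Put $A''_j=A'_j\setminus\{a\}$. By the choice of neighborhood, $A_j'$ is an arc system, and it is filling by \ref{F1}. If $a\in A_j$, then $H$ is a component of $\Sigma|A'_j$, so $A''_j$ is filling by \ref{F2}. Both new families are monotone in $j$, and $A_j\subset A'_j\supset A''_j$. The family $A''_j$ has smaller $N$, so it is null-homotopic by induction.
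\end{proof}

\begin{remark}
For the annulus without marked intervals, the analogous category of isotopy classes is not contractible \cite[Section~5]{giansiracusa}. This is the origin of the special case in \cite{mw}. It does not arise for actual arcs.
\end{remark}

\section{Extension from disks to all surfaces}
In this section, we use Lemma~\ref{lemcut} to reduce the classification to disks.

\begin{proposition}\label{propext}
Restriction from open topological field theories to disk theories is surjective on objects and an isomorphism on morphism groupoids.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $Z$ be a disk theory. For $A\in\Fill(\Sigma)$, put $Z_A=\tr_AZ(\Sigma|A)$. An inclusion $A\subset B$ gives an isomorphism $\tr_A(g_{B\setminus A}):Z_B\to Z_A$, functorially by \ref{T2}. Since $\Fill(\Sigma)$ is simply connected, any two filling systems are joined by a zigzag of inclusions, and the resulting isomorphism does not depend on the zigzag. Hence there is a functor $\widehat Z(\Sigma)$ with isomorphisms
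\[
\iota_A:Z_A\to\widehat Z(\Sigma)\qquad\text{such that}\qquad\iota_B=\iota_A\circ\tr_A(g_{B\setminus A})\quad\text{for }A\subset B .
\]
For a disk we take $\widehat Z=Z$ and $\iota_A=g_A$. For a disconnected surface we take the tensor product over the components.

For a diffeomorphism $h:\Sigma\to\Sigma'$ and an arbitrary arc system $A$ in $\Sigma$, define $\widehat Z(h)$ and $\widehat g_A$ by
\begin{align}
\widehat Z(h)\circ\iota_B&=\iota_{h(B)}\circ\tr_BZ(h|B) &&\text{for }B\in\Fill(\Sigma),\label{eqaction}\\
\widehat g_A\circ\tr_A(\iota_B)&=\iota_{A\sqcup B} &&\text{for }B\in\Fill(\Sigma|A),\label{eqglue}
\end{align}
where $h|B$ is the induced diffeomorphism of cut surfaces. By \ref{T2} for $Z$, neither definition changes when $B$ is enlarged. Since the posets are connected, neither depends on $B$. On disks they return $Z(h)$ and $g_A$.

Functoriality in $h$, and the naturality and multiplicativity of $\widehat g$, can be read off from these formulas. The maps $\widehat g_{A\sqcup A'}$ and $\widehat g_A\circ\tr_A(\widehat g_{A'})$ agree, because both give $\iota_{A\sqcup A'\sqcup B}$ when precomposed with $\tr_{A\sqcup A'}(\iota_B)$. For \ref{T3}, let $a$ be parallel to a marked interval, and choose a filling system $B$ away from the strip that $a$ cuts off. Then $\iota_B$ identifies $\widehat g_a$ with $\tr_B$ of the gluing isomorphism $g_a$ of $\Sigma|B$, which is $s$.

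\emph{Isotopy invariance.} It remains to show that $\widehat Z(h_t)$ is locally constant along an isotopy $h_t$. By functoriality, we may assume that $h_0=\id$ and that $|t|$ is small. If the isotopy fixes some filling system pointwise, it descends to the cut surface, and $\widehat Z(h_t)=\id$ by \eqref{eqaction}. In general, take a filling system $A$ and a disjoint parallel copy $B$. For small $|t|$, the system $h_t(A)$ stays away from $B$. By isotopy extension, there is an isotopy $e_t$ with $e_0=\id$ that agrees with $h_t$ on $A$ and fixes $B$ and the marked intervals pointwise. In
\[ h_t=e_t\circ(e_t^{-1}h_t), \]
the first factor fixes $B$ and the second fixes $A$. Hence $\widehat Z(h_t)=\id$. Thus $\widehat Z$ is an open topological field theory that restricts to $Z$.

\emph{Morphisms.} Let $Z$ and $\wt Z$ be open topological field theories, and let $(f,\theta)$ be a 1-morphism between their restrictions. An extension of $\theta$ must satisfy
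\begin{equation}\label{eqtheta}
\theta_\Sigma\circ g_B=\wt g_B\circ\tr_B(\theta_{\Sigma|B})\qquad\text{for }B\in\Fill(\Sigma),
\end{equation}
so there is at most one. Conversely, use \eqref{eqtheta} as a definition. Since $\theta$ commutes with the gluing of disks, $\theta_\Sigma$ does not change when $B$ is enlarged, and so it is independent of $B$. It commutes with mapping classes by the naturality of $g$ and $\wt g$. It commutes with an arbitrary $g_A$, as one sees from \ref{T2} by choosing $B\supset A$. Finally, \eqref{eqtheta} shows that an isomorphism $f\to f'$ that carries $\theta$ to $\theta'$ on disks does so on all surfaces.
\end{proof}

\section{Classification of categorified open topological field theories}
It remains to classify disk theories. A \emph{base point} of a disk $Q$ is a point $x$ of its free boundary. Reading the variables of the marked intervals along the boundary, starting at $x$, gives a word $W_x=X_1\otimes\dots\otimes X_n$. The empty word is $I$.

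A \emph{rooted} disk has one distinguished marked interval, the root. The others are its \emph{inputs}, linearly ordered starting after the root. Two rooted disks with $n$ inputs are related by exactly one root-preserving mapping class. We say that an arc $a$ \emph{cuts off $R$ from $Q$, leaving $Q_0$}, if $Q|a=R\sqcup Q_0$. In this situation, $R$ is always rooted at $a$.

\begin{proposition}\label{propdisk}
Pivotal Grothendieck-Verdier categories and disk theories form equivalent 2-groupoids.
\end{proposition}

\begin{proof}
\emph{Step 1: The disk theory $Z_{\cat C}$ of a pivotal Grothendieck-Verdier category.}
Put $\kappa=\eps\circ\otimes$ and $\sigma=\psi$. This pairing is non-degenerate by Lemma~\ref{lemgv}. For distinct base points $x,y$ of a disk $Q$, let $U$ be the word read from $x$ to $y$, and $V$ the word read from $y$ to $x$. Then $\psi_{U,V}$ maps $\eps(W_x)$ to $\eps(W_y)$. The identities \eqref{eqpiv} say that these isomorphisms compose transitively. So there is a functor $Z(Q)=Z_{\cat C}(Q)$ with isomorphisms $t_x:Z(Q)\to\eps(W_x)$ such that
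\begin{equation}\label{eqbase}
t_y\circ t_x^{-1}=\psi_{U,V}.
\end{equation}
As $\psi_{I,V}=\id$, the map $t_x$ depends only on the component of the free boundary that contains $x$. The construction thus involves only the cyclic order of the marked intervals, which gives \ref{T1}. For a rooted disk $R$ whose inputs have product $U$, the base point following the root identifies $Z(R)$ with $\kappa(U,-)$. For strips, these are the identifications required in \ref{T3}.

Let $a$ cut off such a disk $R$ from $Q$, leaving $Q_0$. For a base point $x$ of $Q_0$, inserting $U$ into the word of $Q_0$ gives the word of $Q$. We can therefore define $\gamma_a:Z(Q_0)(\dots,U,\dots)\to Z(Q)$ by
\begin{equation}\label{eqgamma}
t_x\circ\gamma_a=t_x ,
\end{equation}
and this is independent of $x$ by \eqref{eqbase}. Put
\begin{equation}\label{eqg}
g_a=\gamma_a\circ s:\quad\kappa(U,\Delta')\cdot Z(Q_0)(\dots,\Delta'',\dots)\longrightarrow Z(Q).
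\end{equation}
If $R$ is a strip, then $g_a=s$, as \ref{T3} demands.

The map $g_a$ does not depend on which side of $a$ is called $R$. Indeed, let $V$ be the product of the inputs of $Q_0$ rooted at $a$, and let $x\in Q_0$ and $y\in R$ be base points following $a$. One definition makes $t_xg_a$ the substitution with target $\kappa(V,U)$. The other makes $t_yg_a$ the substitution with target $\kappa(U,V)$. They agree by \ref{S}, since $t_yt_x^{-1}=\sigma_{V,U}$.

Define $g_A$ by gluing one arc at a time. To see that the order is irrelevant, consider two consecutive gluings. If they involve four different disks, they commute. Otherwise they join a chain of three disks. Regard the outer two as cut off, and choose a base point $x$ in the middle one. Then the two gluings are substitutions into two different variables of $\eps(W_x)$, and again they commute. This proves \ref{T2}.

\medskip
\emph{Step 2: Every disk theory $Z$ is isomorphic to some $Z_{\cat C}$.}
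By \eqref{eqbend}, there are functors $m_n:\cat C^{\boxtimes n}\to\cat C$ for $n\ge0$ and identifications
\[ Z(R)(X_1,\dots,X_n,Y)\cong\kappa(m_n(X_1,\dots,X_n),Y) \]
for rooted disks $R$ with $n$ inputs and root variable $Y$. For $n=1$ we take $m_1=\id$ and the identification from \ref{T3}. We now use \eqref{eqg}, with $U=m_n(X_1,\dots,X_n)$, to \emph{define} $\gamma_a$. If $Q$ has a root that lies in $Q_0$, and $Q_0$ has $r$ inputs, then \eqref{eqbend} gives $\gamma_a=\kappa(\mu_a,Y)$ for a unique isomorphism
\[ \mu_a:m_r(\dots,m_n(\dots),\dots)\longrightarrow m_{r+n-1}(\dots). \]
By the naturality of $g$, it depends only on $r$, $n$ and the position of the insertion. We claim:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{a} $\gamma_b\circ\gamma_a=\gamma_a\circ\gamma_b$ if $a$ and $b$ cut off disjoint disks;
\item\label{b} $\gamma_b\circ\gamma_a=\gamma_a\circ Z(Q_0)(\dots,\mu_b,\dots)$ if $b$ cuts off a disk inside the disk cut off by $a$;
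\item\label{c} $\mu_a=\id$ if $n=1$ or $r=1$.
\end{enumerate}
For \ref{a} and \ref{b}, insert \eqref{eqg} into the identity $g_b\circ\tr_b(g_a)=g_a\circ\tr_a(g_b)$ from \ref{T2}. By the naturality of $s$ in $U$ and $F$, the two substitutions can be carried out first on both sides. Cancelling them leaves the stated equation. In \ref{c}, the case $n=1$ is \ref{T3}. If $r=1$, then $Q_0$ is a strip, and \ref{T3} says that $g_a$ substitutes $Y$ into $Z(R)=\kappa(U,-)$. By \ref{S}, this equals the substitution of $U$ into $Z(Q_0)=\kappa(-,Y)$, so $\gamma_a=\id$.

By \ref{a} and \ref{b} for rooted disks, the maps $\mu$ reduce any iterated composite of the $m_i$ to a single $m_n$, and the resulting isomorphism is independent of the order of the steps. Put $\otimes=m_2$ and $I=m_0$. Define the associator by reducing both bracketings to $m_3$, and the unitors by reducing to $m_1=\id$. The pentagon and the triangle commute because, in view of \ref{c}, all their edges are compatible with the reductions to $m_4$ and $m_2$, respectively. So $\cat C$ is monoidal, $m_n$ is its $n$-fold product, and the $\mu$ are coherence isomorphisms. We suppress them from now on.

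Let $\eps$ be the value of $Z$ on the disk with one marked interval. A small arc around a base point $x$ of $Q$ cuts off a disk that carries all marked intervals of $Q$, leaving a half disk around $x$. Let $t_x:Z(Q)\to\eps(W_x)$ be the inverse of the associated map $\gamma$. It does not depend on the small arc, by the naturality of $g$. Applied to this arc, \ref{b} is exactly \eqref{eqgamma}.

Define $\psi$ by \eqref{eqbase} for a strip, with one base point in each component of the free boundary. Then \eqref{eqbase} holds for every disk: cut off the intervals from $x$ to $y$ and those from $y$ to $x$ by two arcs, leaving a strip that contains $x$ and $y$, and apply \eqref{eqgamma}. Either set of intervals may be empty. Now \eqref{eqbase} for disks with two and three marked intervals gives \eqref{eqpiv}. On strips, $t_x$ identifies $(\kappa,\sigma)$ with $(\eps\circ\otimes,\psi)$. By Lemma~\ref{lemgv}, $(\cat C,\eps,\psi)$ is a pivotal Grothendieck-Verdier category.

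By \eqref{eqbase}, the $t_x$ define isomorphisms $Z(Q)\cong Z_{\cat C}(Q)$, natural in mapping classes. By \eqref{eqgamma}, these respect all $\gamma_a$. They also respect the identifications $Z(R)\cong\kappa(U,-)$, which are themselves maps $\gamma_a^{-1}$ by the case $r=1$ of \ref{c}. By \eqref{eqg}, they respect gluing.

\medskip
\emph{Step 3: Morphisms.}
Fix an equivalence $f:\cat C\to\wt{\cat C}$ between the linear categories underlying two pivotal Grothendieck-Verdier categories. Consider isomorphisms $\theta_Q:Z_{\cat C}(Q)\to Z_{\wt{\cat C}}(Q)\circ f^{\boxtimes L(Q)}$ that commute with mapping classes. Let $\lambda:\eps\to\wt\eps f$ be the component for the disk with one marked interval. By \eqref{eqbend}, there are unique isomorphisms $\varphi_n:f(X_1\otimes\dots\otimes X_n)\to fX_1\otimes\dots\otimes fX_n$ such that
\begin{equation}\label{eqphi}
\theta_R=\wt\kappa(\varphi_n,fY)\circ\theta_S
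\end{equation}
for rooted disks $R$ with $n$ inputs, where $S$ is a strip. In particular, $\varphi_1=\id$. Since $\theta_S$ is compatible with substitution, \eqref{eqg} shows that $\theta$ commutes with gluing if and only if
\begin{equation}\label{eqcompat}
\theta_Q\circ\gamma_a=\wt\gamma_a\circ Z_{\wt{\cat C}}(Q_0)(\dots,\varphi_n,\dots)\circ\theta_{Q_0}
\end{equation}
whenever $a$ cuts off a disk with $n$ inputs.

Suppose that \eqref{eqcompat} holds. For rooted $Q$ it reads $\varphi_{r+n-1}=(\id\otimes\varphi_n\otimes\id)\circ\varphi_r$, so $\varphi$ is a monoidal structure on $f$. For the small arc around $x$ it reads
\begin{equation}\label{eqmor}
\wt t_x\circ\theta_Q\circ t_x^{-1}=\wt\eps(\varphi_n)\circ\lambda_{W_x}.
\end{equation}
Comparing the two base points of a strip shows that $(f,\varphi,\lambda)$ intertwines $\psi$ and $\wt\psi$.

Conversely, let $(f,\varphi,\lambda)$ be a 1-morphism of pivotal Grothendieck-Verdier categories. Then \eqref{eqmor} defines $\theta_Q$ independently of $x$, by \eqref{eqbase}. The monoidality of $\varphi$ gives \eqref{eqphi} and, with a base point in $Q_0$, also \eqref{eqcompat}. The two constructions are inverse to each other. Formula \eqref{eqmor} is compatible with composition and with transport along natural isomorphisms $f\to f'$. Hence $\cat C\mapsto Z_{\cat C}$ is a 2-functor that is an isomorphism on morphism groupoids. By Step~2, it is an equivalence.
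\end{proof}

\begin{theorem}\label{thmmain}
Let $\cat S$ be $\Lexf$ or $\Rexf$. Two-dimensional open topological field theories with values in $\cat S$ and pivotal Grothendieck-Verdier categories in $\cat S$ form equivalent 2-groupoids. In particular, each such category $\cat C$ extends to an open topological field theory $\cat C_!$, and any two extensions are equivalent.
\end{theorem}

\begin{proof}
For $\Lexf$, combine Propositions~\ref{propext} and~\ref{propdisk}, and put $\cat C_!=\widehat{Z_{\cat C}}$. If the restriction of another theory to disks is equivalent to $Z_{\cat C}$, then this equivalence extends uniquely to all surfaces by Proposition~\ref{propext}. The case of $\Rexf$ follows by passing to opposite categories.
\end{proof}

\small
\begin{thebibliography}{DHNS26}

\bibitem[BD13]{bd} M.~Boyarchenko, V.~Drinfeld. A duality formalism in the spirit of Grothendieck and Verdier. \emph{Quantum Topol.} 4:447--489, 2013. Statements are numbered as in arXiv:1108.6020.

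\bibitem[BK00]{bk} B.~Bakalov, A.~Kirillov. On the Lego-Teichm\"uller game. \emph{Transform. Groups} 5:207--244, 2000.

\bibitem[BSZ25]{bsz} S.~Barkan, J.~Steinebrunner, A.~Y.~Zhang. Open 2D TFTs admit initial open-closed extensions. arXiv:2509.02553, 2025.

\bibitem[Cos04]{costello} K.~Costello. The A-infinity operad and the moduli space of curves. arXiv:math/0402015, 2004.

\bibitem[Cos07]{costellotcft} K.~Costello. Topological conformal field theories and Calabi-Yau categories. \emph{Adv. Math.} 210:165--214, 2007.

\bibitem[DHNS26]{dhns} R.~Dickmann, Z.~Himes, A.~Nolte, R.~Shapiro. Homotopy types of fine curve and fine arc complexes. arXiv:2602.09897, 2026.

\bibitem[FSS20]{fss} J.~Fuchs, G.~Schaumann, C.~Schweigert. Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem. \emph{Trans. Amer. Math. Soc.} 373:1--40, 2020.

\bibitem[Gia11]{giansiracusa} J.~Giansiracusa. The framed little 2-discs operad and diffeomorphisms of handlebodies. \emph{J. Topol.} 4:919--941, 2011.

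\bibitem[Hat91]{hatcher} A.~Hatcher. On triangulations of surfaces. \emph{Topology Appl.} 40:189--194, 1991.

\bibitem[Hat95]{hatcherfree} A.~Hatcher. Homological stability for automorphism groups of free groups. \emph{Comment. Math. Helv.} 70:39--62, 1995.

\bibitem[Lei04]{leinster} T.~Leinster. \emph{Higher Operads, Higher Categories.} Cambridge University Press, 2004.

\bibitem[LP08]{laudapfeiffer} A.~D.~Lauda, H.~Pfeiffer. Open-closed strings: Two-dimensional extended TQFTs and Frobenius algebras. \emph{Topology Appl.} 155:623--666, 2008.

\bibitem[MW23]{cyclic} L.~M\"uller, L.~Woike. Cyclic framed little disks algebras, Grothendieck-Verdier duality and handlebody group representations. \emph{Q. J. Math.} 74, 2023. arXiv:2010.10229.

\bibitem[MW24a]{mwansular} L.~M\"uller, L.~Woike. Classification of consistent systems of handlebody group representations. \emph{Int. Math. Res. Not.}, 2024. arXiv:2201.07542.

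\bibitem[MW24b]{mw} L.~M\"uller, L.~Woike. Categorified open topological field theories. arXiv:2406.11605, 2024.

\bibitem[Str04]{street} R.~Street. Frobenius monads and pseudomonoids. \emph{J. Math. Phys.} 45:3930--3948, 2004.

\end{thebibliography}

\end{document}
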